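\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\rmd}{{\rm d}}

\title{A short proof of the propagation of $\log\log$ vortices\\ in two-dimensional ideal fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-14mm}

\begin{abstract}
Drivas, Elgindi and La proved that the 2D Euler flow carries a $\log\log(1/|x|)$ vortex, or a milder one, without changing its profile, up to a remainder which stays in $L^\infty$ or in a Yudovich space of iterated logarithmic growth. We deduce this theorem from one elementary inequality: the linear operator that drives the remainder is bounded on $L^1\cap L^p$, uniformly in $p\geq 3$. Gr\"onwall's lemma at each fixed $p$ then gives the result, with no bootstrap. The proof includes forcing and systems of vortices, and applies to every Yudovich space.
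\end{abstract}

Let $L:(0,\mathsf m_L)\to(0,\infty)$, with $\mathsf m_L\le 1$, be a nondecreasing modulus of continuity, and set
\begin{equation}\label{mdef}
\M(r):=\int_r^{\mathsf m_L}\frac{\rmd z}{L(z)}\quad\text{for } r<\mathsf m_L,\qquad \M(r):=0\quad\text{for } r\geq \mathsf m_L .
\end{equation}
Osgood's condition, under which a vector field with modulus $L$ has unique trajectories, is that $\M(0^+)=\infty$. For the log-Lipschitz modulus $L(z)=z\log(1/z)$ on $(0,1/e)$, one finds $\M(r)=\log\log(1/r)$. Drivas, Elgindi and La \cite{DEL} observed that a scalar advected by such a field retains a singularity of shape $\M(|x|)$, up to a bounded error.

Their main theorem is a nonlinear version of this fact. It concerns the Euler equations on $\R^2$,
\begin{equation}\label{euler}
\partial_t\omega+u\cdot\nabla\omega=f,\qquad u=K*\omega,\qquad K(x)=\frac{x^\perp}{2\pi|x|^2},
\end{equation}
and the Yudovich spaces $Y_\Theta$, defined by the norms $\|h\|_{Y_\Theta}=\sup_{1\le p<\infty}\|h\|_{L^p}/\Theta(p)$. Suppose that $L(z)\gtrsim z\log(1/z)$, and that $\Theta$ is either constant (so that $Y_\Theta=L^1\cap L^\infty$) or, for large $p$, an iterated logarithm. Theorem 3 of \cite{DEL} states that if $\omega_0=\M(|x|)+b_0$ with $b_0\in Y_\Theta$, and if $f\in L^1_{loc}(\R;Y_\Theta)$, then the solution satisfies
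\begin{equation}\label{form}
\omega(x,t)=\M(|x-\phi_*(t)|)+b(x,t),\qquad b\in L^\infty_{loc}(\R;Y_\Theta),
\end{equation}
for some curve $\phi_*$. Theorem 4 of \cite{DEL} treats finitely many vortices with a bounded remainder. We give a short proof of both results (Theorems \ref{one} and \ref{many} below), for an arbitrary nondecreasing $\Theta$.

The argument of \cite{DEL} starts by assuming that $b(t)\in Y_\Theta$. It converts this into the modulus of continuity $z\log(1/z)\Theta(\log(1/z))$ for $K*b$ by a theorem of Crippa and Stefani \cite{CS}, and integrates the equation for $b$ along the Osgood flow. It then returns to $Y_\Theta$ through a lemma on the $L^p$ norms of iterated logarithms, and appeals to a bootstrap to remove the assumption. Jeon \cite{Jeon} later propagated a logarithmic modulus of continuity for $b$, by solving the same equation with an iteration scheme.

We work instead with one finite exponent $p$ at a time. Both $\omega$ and the profile belong to $L^1\cap L^p$, so their difference $b$ does too, and nothing has to be assumed about it. What is needed is a growth rate that does not depend on $p$. This is supplied by Lemma \ref{key}, whose proof is H\"older's inequality followed by one explicit integral. The moduli attached to $\Theta$, the flow map, the iterated logarithms and the bootstrap are then all unnecessary, and $\Theta$ enters only in the last line.

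The equation for the remainder, and the observation that a radial vortex does not act on itself, are taken from \cite{DEL}. The H\"older bound \eqref{holder}, and the device of choosing its exponent close to $\log(1/|x|)$, are standard in Yudovich's theory \cite{Y95,CS}. Our contribution is to cap that exponent at $p$, and to notice that the resulting loss is bounded in $L^p$ uniformly in $p$. The only substantial result we quote in the proof is uniqueness for the linear transport equation, which the original proof also requires.

\section{Linear transport}\label{linear}

We first record the linear estimate used in \S\ref{seceuler}. Let $X_p:=L^1(\R^2)\cap L^p(\R^2)$, with norm
\[
\|h\|_{X_p}:=\max\{\|h\|_{L^1},\|h\|_{L^p}\}=\max_{1\le q\le p}\|h\|_{L^q}.
\]
Let $u$ be a bounded, divergence-free field on $\R^2\times[0,\tau]$ with $\nabla u\in L^\infty(0,\tau;L^2)$. By \cite[Theorem II.2]{DL}, the problem $\partial_t\theta+u\cdot\nabla\theta=g$, $\theta(0)=\theta_0$, has at most one distributional solution in $L^\infty(0,\tau;L^2)$. We always take solutions to be weakly continuous in time. If $\theta_0\in X_p$ and $g\in L^1(0,\tau;X_p)$ with $2\le p<\infty$, the solution obeys the usual bound
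\begin{equation}\label{transport}
\|\theta(t)\|_{X_p}\le\|\theta_0\|_{X_p}+\int_0^t\|g(s)\|_{X_p}\,\rmd s .
\end{equation}
Indeed, for mollified $u$, $\theta_0$ and $g$ this follows by integrating along area-preserving characteristics. The bound passes to a weak limit, which equals $\theta$ by uniqueness.

For completeness we also give the linear propagation results \cite[Theorems 1 and 2]{DEL}, the first of which extends work of Chae and Jeong \cite{CJ}. The proof is the original one in condensed form, and \S\ref{seceuler} does not use it.

\begin{theorem}[passive scalars]\label{passive}
Let $L$ be an Osgood modulus, and let $u$ be a field on $\R^d$ with $|u(x,t)-u(y,t)|\le\lambda(t)L(|x-y|)$ for $0<|x-y|<\mathsf m_L$. Fix $t\ge0$ with $\Lambda:=\int_0^t\lambda<\infty$. Let $\phi_t$ be the flow of $u$, and let $\theta(t)=\theta_0\circ\phi_t^{-1}$ be the transported scalar.
\begin{enumerate}
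\item For every $\gamma\in\R$,
\[
\limsup_{|x-y|\to0}\frac{|\theta(x,t)-\theta(y,t)|}{\M(|x-y|)^\gamma}=\limsup_{|x-y|\to0}\frac{|\theta_0(x)-\theta_0(y)|}{\M(|x-y|)^\gamma}.
\]
The same holds with $x$ fixed at $\phi_t(x_0)$ on the left and at $x_0$ on the right.
\item Suppose that $\M(r)\ge1$, that $|F'|\le D$ on $[1,\infty)$, and that $|\theta_0(x)-F(\M(|x-x_0|))|\le B$ for $0<|x-x_0|<r$. Then
\[
|\theta(z,t)-F(\M(|z-\phi_t(x_0)|))|\le B+D\Lambda\qquad\text{if}\quad \M(r)+\Lambda<\M(|z-\phi_t(x_0)|)<\infty .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For $x\ne y$, the function $m_s:=\M(|\phi_s(x)-\phi_s(y)|)$ is absolutely continuous in $s$, and $|\partial_s m_s|\le\lambda(s)$ by \eqref{mdef}. Hence $|m_t-m_0|\le\Lambda$. Therefore $|x-y|\to0$ if and only if $|\phi_t(x)-\phi_t(y)|\to0$, and in that case $m_t/m_0\to1$. Since $\theta$ is constant along trajectories, the first claim follows. For the second, take $x=\phi_t^{-1}(z)$ and $y=x_0$. Then $m_0,m_t>\M(r)\ge1$, so $|x-x_0|<r$ and $|F(m_t)-F(m_0)|\le D\Lambda$.
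\end{proof}

\section{Singular vortices in 2D Euler}\label{seceuler}

Put $\ell(r):=3+\log(1/r)$. In this section $\M$ may be any locally Lipschitz function on $(0,\infty)$ such that
\begin{equation}\label{profile}
|\M'(r)|\le\frac{A}{r\,\ell(r)}\quad\text{for a.e. } r<1,\qquad \M(r)=0\quad\text{for } r\geq1 .
\end{equation}
This includes \eqref{mdef} whenever $L(z)\gtrsim z\log(1/z)$, since $L$ is bounded below away from the origin. The letter $C$ denotes constants that depend only on $A$. In particular, \emph{they never depend on $p$.}

Write $S(x):=\M(|x|)$ and $S_a(x):=S(x-a)$. By \eqref{profile}, $|S(x)|\le A\log_+(1/|x|)$, and $S$ belongs to $W^{1,1}(\R^2)$ and to every $X_p$ with $p<\infty$. Since $S$ is radial, its velocity $U:=K*S$ is
\begin{equation}\label{radial}
U(x)=\Omega(|x|)\,x^\perp,\qquad \Omega(r)=\frac1{r^2}\int_0^r\rho\,\M(\rho)\,\rmd\rho,\qquad U(0)=0 .
\end{equation}
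The effect of a vorticity $h$ on a vortex centred at $a$ is described by the linear operator
\begin{equation}\label{Tdef}
T_ah(x):=\nabla S(x-a)\cdot\big(K*h(x)-K*h(a)\big).
\end{equation}
As $\nabla S(x)$ is parallel to $x$, formula \eqref{radial} gives $T_aS_a=0$.

By a \emph{weak solution} of \eqref{euler} we mean a distributional solution $\omega\in L^\infty_{loc}(\R;X_3)$, weakly continuous in time. Since $K\in L^{3/2}+L^3$, its velocity is continuous in $(x,t)$ and bounded on bounded time intervals. By Peano's theorem, a global $C^1$ trajectory of $u$ therefore starts from every point. Moreover $\|\nabla u\|_{L^2}=\|\omega\|_{L^2}$, so \eqref{transport} is available for this velocity.

\subsection{A single vortex}

\begin{theorem}[propagation of one vortex]\label{one}
Let $\M$ satisfy \eqref{profile}, let $\Theta:[1,\infty)\to[1,\infty)$ be nondecreasing, and let $b_0\in Y_\Theta$ and $f\in L^1_{loc}(\R;Y_\Theta)$. Let $\omega$ be a weak solution of \eqref{euler} with $\omega_0=\M(|x|)+b_0$, and let $\phi_*$ be a trajectory of $u$ with $\phi_*(0)=0$. Then \eqref{form} holds. More precisely, for all $t\in\R$ and $3\le p<\infty$,
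\begin{equation}\label{main}
\|b(t)\|_{X_p}\le e^{C|t|}\Big(\|b_0\|_{X_p}+\Big|\int_0^t\|f(s)\|_{X_p}\,\rmd s\Big|\Big).
\end{equation}
\end{theorem}

\begin{proof}
We take $t\ge0$; the argument backward in time is identical. Fix $p\in[3,\infty)$ and define $b:=\omega-S_{\phi_*(t)}$. Estimate \eqref{transport} applied to $\omega$, together with $S\in X_p$, shows that $\|b(t)\|_{X_p}$ is locally bounded.

Since $S\in W^{1,1}$ and $\dot\phi_*=u(\phi_*,t)$, the chain rule gives, in the sense of distributions,
\begin{equation}\label{chain}
(\partial_t+u\cdot\nabla)S_{\phi_*}=\nabla S(x-\phi_*)\cdot\big(u(x,t)-u(\phi_*,t)\big)=T_{\phi_*}\omega .
\end{equation}
Subtracting this from \eqref{euler} and using $T_aS_a=0$, we find
\[
\partial_tb+u\cdot\nabla b=f-T_{\phi_*}b .
\]
Lemma \ref{key} below states that $\|T_ah\|_{X_p}\le C\|h\|_{X_p}$. Thus \eqref{transport} yields
\[
\|b(t)\|_{X_p}\le\|b_0\|_{X_p}+\int_0^t\|f(s)\|_{X_p}\,\rmd s+C\int_0^t\|b(s)\|_{X_p}\,\rmd s ,
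\]
and \eqref{main} follows from Gr\"onwall's lemma. Finally, $\|h\|_{X_p}\le\Theta(p)\|h\|_{Y_\Theta}$, and the $X_3$ norm controls the exponents below $3$. Hence
\[
\|b(t)\|_{Y_\Theta}\le\Theta(3)\,e^{Ct}\Big(\|b_0\|_{Y_\Theta}+\int_0^t\|f(s)\|_{Y_\Theta}\,\rmd s\Big).\qedhere
\]
\end{proof}

It remains to bound the operator.

\begin{lemma}\label{key}
For all $a\in\R^2$, $3\le p<\infty$ and $h\in X_p$, we have $\|T_ah\|_{X_p}\le C\|h\|_{X_p}$.
\end{lemma}

\begin{proof}
We may assume that $a=0$ and $\|h\|_{X_p}=1$. Let $q\in[3,p]$, so that $\|h\|_{L^q}\le1$ and the conjugate exponent $q'$ lies in $(1,3/2]$. We have the identity
\[
|K(x-y)-K(-y)|=\frac{|x|}{2\pi\,|x-y|\,|y|}.
\]
H\"older's inequality and the substitution $y=|x|z$ give, with $\nu=x/|x|$,
\begin{equation}\label{holder}
|K*h(x)-K*h(0)|\le|x|^{1-2/q}\Big(\int_{\R^2}\frac{\rmd z}{|\nu-z|^{q'}|z|^{q'}}\Big)^{1/q'}\le Cq\,|x|^{1-2/q}.
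\end{equation}
Here the disc $|z|\le2$ contributes at most $C$ to the integral, and its complement at most $C\int_2^\infty\rho^{1-2q'}\rmd\rho\le C/(q'-1)\le Cq$. By \eqref{profile}, $T_0h$ vanishes outside the unit disc, and inside it
\[
|T_0h(x)|\le C\,\frac{q}{\ell}\,|x|^{-2/q}\qquad\text{for every } q\in[3,p],\qquad\text{where } \ell=\ell(|x|).
\]
Choose $q=\min\{\ell,p\}$. Where $\ell\le p$, this gives $|T_0h|\le C|x|^{-2/\ell}\le Ce^2$. Where $\ell>p$, it gives $|T_0h|\le C(p/\ell)|x|^{-2/p}$, and
\[
\int_{\{\ell>p\}}\Big(\frac p\ell\Big)^p\frac{\rmd x}{|x|^2}=2\pi\int_p^\infty\Big(\frac p\ell\Big)^p\rmd\ell=\frac{2\pi p}{p-1}\le3\pi .
\]
Therefore $\|T_0h\|_{L^p}\le C$, and also $\|T_0h\|_{L^1}\le\pi\|T_0h\|_{L^p}\le C$.
\end{proof}

\begin{remark}[The Yudovich solution]
Theorem \ref{one} holds for every weak solution, so its proof needs no well-posedness theory for \eqref{euler}. In particular it applies to the unique solution considered in \cite{DEL}, which is provided by Yudovich's theory \cite{Y95} in $Y_{1+\log p}$. To see that the profile lies in this space, note that on the unit disc $|S|\le A\log\ell\le A(\log p+e^{\ell/p})$, while $e^{\ell}=e^3/|x|$ is integrable.
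\end{remark}

\begin{remark}[Stability at a fixed exponent]
The proof of \eqref{main} uses only $b_0\in X_p$ and $f\in L^1_{loc}(\R;X_p)$ for the given $p\ge3$. So, on bounded time intervals and modulo translations, the vortex is Lipschitz stable in $L^1\cap L^p$ among all weak solutions, whether or not their velocity is Osgood continuous.
\end{remark}

\subsection{Systems of vortices}

For several vortices one further fact is needed, which is also used in \cite{DEL,Jeon}: the field $U$ is log-Lipschitz. We verify it in the course of the proof.

\begin{theorem}[propagation of several vortices]\label{many}
Let $\M$, $\Theta$, $b_0$ and $f$ be as in Theorem \ref{one}, and let $\gamma_i\in\R$ and $x_i\in\R^2$ for $i=1,\dots,N$. Let $\omega$ be a weak solution of \eqref{euler} with $\omega_0=\sum_i\gamma_i\M(|x-x_i|)+b_0$, and let $\phi_i$ be a trajectory of $u$ with $\phi_i(0)=x_i$. Then
\[
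\omega(x,t)=\sum_{i=1}^N\gamma_i\M(|x-\phi_i(t)|)+b(x,t),\qquad b\in L^\infty_{loc}(\R;Y_\Theta),
\]
and each centre moves with the velocity induced by the remainder and the other vortices:
\begin{equation}\label{centres}
\dot\phi_j=\Big(K*\Big[b+\sum_{i\ne j}\gamma_iS_{\phi_i}\Big]\Big)(\phi_j).
\end{equation}
\end{theorem}

\begin{proof}
Define $b:=\omega-\sum_i\gamma_iS_{\phi_i}$, which is again locally bounded in each $X_p$, $3\le p<\infty$. Equation \eqref{centres} holds because $U(0)=0$. Applying \eqref{chain} to each $\phi_i$ gives
\begin{equation}\label{system}
\partial_tb+u\cdot\nabla b=f-\sum_i\gamma_iT_{\phi_i}b-\sum_{i\neq j}\gamma_i\gamma_j\,T_{\phi_i}S_{\phi_j}.
\end{equation}
Only the last sum is new. By \eqref{radial} we have $r\Omega'=\M-2\Omega$, and $|\M(r)|\le A\log_+(1/r)$ implies $|\Omega(r)|\le A(1+\log_+(1/r))$. Hence $|\nabla U(x)|\le C(1+\log_+(1/|x|))$. Among segments of a given length, the integral of this radially nonincreasing bound is largest for those centred at the origin. Consequently, for $d=|x-y|\le1$,
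\[
|U(x)-U(y)|\le C\int_{-d/2}^{d/2}\Big(1+\log\frac1{|\sigma|}\Big)\rmd\sigma\le C\,d\,\ell(d).
\]
Together with \eqref{profile}, this shows that $|T_{\phi_i}S_{\phi_j}|\le C$. This function is supported in a disc of radius one, so its $X_p$ norm is at most $C$. Set $\Gamma=\sum_i|\gamma_i|$. Applying \eqref{transport}, Lemma \ref{key} and Gr\"onwall's lemma to \eqref{system}, we obtain
\[
\|b(t)\|_{X_p}\le e^{C\Gamma|t|}\Big(\|b_0\|_{X_p}+C\Gamma^2|t|+\Big|\int_0^t\|f(s)\|_{X_p}\,\rmd s\Big|\Big),\qquad 3\le p<\infty .
\]
Since $\Theta\ge1$, the bound in $Y_\Theta$ follows as in Theorem \ref{one}.
\end{proof}

\end{document}
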